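\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Mat{\mathrm{Mat}}

\title[Rotations in a homomorphic matrix-vector product]
{The number of rotations in a homomorphic matrix-vector product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that multiplying a packed vector by a general complex
$n\times n$ matrix takes exactly $\lceil(\sqrt{8n-7}-1)/2\rceil$ slot
rotations. This is about $\sqrt{2n}$, against $2\sqrt n$ for the
baby-step giant-step method. For every fixed multiplicative depth $L$
and every nonzero commutative ring, the worst case is asymptotic to
$\sqrt{2(1+1/L)n}$.
\end{abstract}

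\maketitle

\section{Introduction}\label{sec:intro}

This paper determines how many rotations are needed to apply a known
linear map to an encrypted vector. Homomorphic encryption schemes such
as those of~\cite{BGV,CKKS} pack a vector into the slots of one
ciphertext. Slotwise additions and slotwise products with known
vectors are cheap. Moving data between slots takes a rotation, and
each rotation calls for an expensive key switch.

Let $R$ be a commutative ring, let $n\geq2$, and let $A=R^{\Z/n}$ with
the slotwise product. Write $\sigma$ for the cyclic shift of $A$. A
{\em program} is a sequence of vectors beginning with the input $x$, in
which each later vector is
\begin{itemize}
\item an $R$-linear combination of earlier vectors,
\item a product $av$ of an earlier vector $v$ with a constant $a\in A$, or
\item a {\em rotation} $\sigma^ev$ of an earlier vector, for any $e\in\Z$.
\end{itemize}
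The {\em level} of a vector is the largest number of steps of the
second kind on a path from $x$ to that vector. The last vector is the
output, and its level is the {\em depth} of the program. For
$M\in\Mat_n(R)$, let $\rho(M)$ be the least number of rotations in a
program with output $Mx$. For $L\geq1$, define $\rho_L(M)$ in the same
way using only programs of depth at most $L$. The constants may depend
on $M$ in any manner.

We identify elements of $A$ with diagonal matrices, so that
$\sigma a=\sigma(a)\sigma$ and
\begin{equation}\label{eq:diag}
  \Mat_n(R)=A\oplus A\sigma\oplus\cdots\oplus A\sigma^{n-1}.
\end{equation}
This gives $\rho_1(M)\leq n-1$, which is the diagonal method used by
Halevi and Shoup in~\cite{HS14}. Their baby-step giant-step
method~\cite{HS18} writes $M=\sum_j\sigma^{jw}\sum_{i<w}c_{ij}\sigma^i$.
With the best choice of $w$ it gives
\begin{equation}\label{eq:bsgs}
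  \rho(M)\leq\rho_1(M)\leq\lceil2\sqrt n\,\rceil-2.
\end{equation}

\begin{problem}
Is the baby-step giant-step method optimal? If it is not, how many
rotations does an $n\times n$ matrix require?
\end{problem}

Later work has lowered the cost of each rotation~\cite{BMTH}, exploited
the structure of special matrices~\cite{ML}, or changed the way data
are encoded~\cite{CYWLF,ZLW}. For an unstructured matrix and a vector
that fills all the slots, we know of no earlier improvement
of~\eqref{eq:bsgs} and no matching lower bound.

Our programs rest on one observation. When the giant steps are
carried out by Horner's rule, the partial sums can be used afterwards
as extra baby steps. The output then depends nonlinearly on the
constants, and we must show that enough matrices still arise. To do so
we degenerate the program until every tangent direction is a single
summand of~\eqref{eq:diag}. The question becomes whether the labels on
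a staircase-shaped board cover all residues modulo $n$. For the lower
bound we count parameters, and the depth enters through Tur\'an's
graphs.

These methods have precedents. Parameter counting of this kind was
applied to polynomial evaluation by Paterson and
Stockmeyer~\cite{PS}. The idea of letting one gate both carry data and
serve as a basis element for later gates goes back to Nechiporuk's work
on Boolean circuits~\cite{Ne}. Proving maximal rank by passing to a
monomial limit is a familiar technique for interpolation and secant
varieties; see~\cite{Ya,Dr}.

A property holds for a {\em general} matrix if it holds on a nonempty
Zariski open set.

\begin{theorem}\label{th:main}
Over an algebraically closed field, a general $n\times n$ matrix $M$
has
\[
  \rho(M)=\min\left\{m:\binom{m+1}{2}+1\geq n\right\}
         =\left\lceil\frac{\sqrt{8n-7}-1}{2}\right\rceil .
\]
The minimum is attained by a program that rotates once by each of
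$1,2,\ldots,\rho(M)$.
\end{theorem}

Let $T(v,p)$ be the largest number of edges in a $p$-partite graph on
$v$ vertices. It is attained by the Tur\'an graph, whose parts differ
in size by at most one. Put
\[
  \tau_L(n)=\min\{m:T(m+2,L+1)\geq n\}.
\]
The standard bounds
$(1-\frac1p)\binom v2\leq T(v,p)\leq(1-\frac1p)\frac{v^2}2$ give
\begin{equation}\label{eq:tau}
  \sqrt{2(1+1/L)n}-2\;\leq\;\tau_L(n)\;\leq\;\sqrt{2(1+1/L)n}.
\end{equation}

\begin{theorem}\label{th:depth}
Over an algebraically closed field, a general $n\times n$ matrix $M$
has $\tau_L(n)\leq\rho_L(M)\leq\tau_L(n)+1$. Moreover
$\rho_L(M)=\tau_L(n)$ if $L=1$, if $n$ is a prime power with
$n\geq8L(L+1)$, or if $n$ is sufficiently large in terms of $L$.
\end{theorem}

Since $\tau_1(n)=\lceil2\sqrt n\,\rceil-2$, the baby-step giant-step
method is exactly optimal at depth one. A second level already lowers
the count to about $\sqrt{3n}$. Our last theorem treats all matrices,
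and includes the finite rings used for exact encrypted arithmetic.

\begin{theorem}\label{th:all}
Let $L\geq1$.
\begin{enumerate}
\item If $R=\R$ or $\C$, then $\rho_L(M)\leq\tau_L(n)+4(L-1)$ for
every $M$.
\item Over any commutative ring, $\rho_L(M)\leq\tau_L(n)+O(Ln^{1/4})$
for every $M$. The constants of the program can be computed from $M$
by $n^{O(1)}$ additions, subtractions and multiplications.
\item If $R\neq0$ and $n$ exceeds an absolute constant, then
$\rho_L(M)\geq\tau_L(n)-1$ for some $M$.
\end{enumerate}
With no bound on the depth, $\max_M\rho(M)=\sqrt{2n}+O(n^{3/8})$ over
every nonzero commutative ring. The implied constants are absolute.
\end{theorem}

Thus the general case is determined exactly, and the worst case up to
terms of lower order. We count only rotations and depth. We make no
claim about running time or noise growth, and over $\R$ and $\C$ our
constants can be very large.

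\section{Staircase boards}\label{sec:board}

\subsection{Labelling the boxes}

Fix $\ell\geq1$ and {\em widths} $w_0\geq w_1\geq\cdots\geq w_\ell\geq1$
with sum $m+2$. Divide $0,1,\ldots,m+1$ into consecutive {\em blocks}
of these sizes, so that block $l$ starts at
$s_l=w_0+\cdots+w_{l-1}$. Blocks $1,\ldots,\ell-1$ are called
{\em inner}.

The board has one row for each $j$ with $w_0\leq j\leq m+1$. If $j$
lies in block $l$, then row $j$ has length $r(j)=s_l$, and its boxes
are the pairs $(i,j)$ with $0\leq i<r(j)$. The number of boxes is
\[
  E=\sum_{l<l'}w_lw_{l'} .
\]

We allow one modification. In an inner block $l$ we may choose an
integer $k_l$ with $1\leq k_l\leq w_l-2$ and lengthen the row
$j=s_l+k_l+1$ to $r(j)=s_l+1$. The new box $(s_l,j)$ is said to be
{\em marked}. If $\mu$ blocks are modified, the board has $E+\mu$
boxes. Marked boxes are needed only for the equalities in
Theorem~\ref{th:depth}.

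Set $e_{m+1}=0$, and define
\[
  e_j=\min\{j,r(j+1)\}\quad(w_0\leq j\leq m),
  \qquad b_j=e_j+e_{j+1}+\cdots+e_{m+1}.
\]
The {\em label} of the box $(i,j)$ is $i+b_j$.

\medskip
\noindent{\bf Examples.}
The boards below have widths $(1,1,1,1,1,1)$ and $(3,3,3)$, and no
marked boxes.
\[
\begin{array}{c|c|ccccc}
j&e_j&\multicolumn{5}{l}{\text{labels}}\\ \hline
1&1&10\\
2&2&9&10\\
3&3&7&8&9\\
4&4&4&5&6&7\\
5&0&0&1&2&3&4
\end{array}
\qquad
\begin{array}{c|c|cccccc}
j&e_j&\multicolumn{6}{l}{\text{labels}}\\ \hline
3&3&23&24&25\\
4&3&20&21&22\\
5&5&17&18&19\\
6&6&12&13&14&15&16&17\\
7&6&6&7&8&9&10&11\\
8&0&0&1&2&3&4&5
\end{array}
\]
The first will show that four rotations suffice for a general matrix
of size $11$. The second will show that seven suffice for size $26$,
at depth two. The bound~\eqref{eq:bsgs} gives five and nine.

\begin{lemma}\label{le:labels}
The set of labels is $\{0,1,\ldots,E+\mu-\ell\}$. Also
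$0\leq j-e_j<w_0$ for $w_0\leq j\leq m$.
\end{lemma}

\begin{proof}
Each row carries consecutive labels, and row $m+1$ starts at $0$. Let
$w_0\leq j\leq m$. If $j$ and $j+1$ lie in the same block $l$, then
$s_l\leq r(j+1)\leq j$, so $e_j=r(j+1)$. Hence row $j$ starts just
after the last label of row $j+1$, and
$0\leq j-e_j\leq j-s_l<w_l\leq w_0$.

Otherwise $j$ ends an inner block. Then $r(j+1)=j+1$ and $e_j=j$, so
row $j$ starts by repeating the last label of row $j+1$. This happens
$\ell-1$ times, which leaves $E+\mu-\ell+1$ distinct labels.
\end{proof}

\subsection{The program of a board}

Place a constant $c_{ij}\in A$ in each box. Put $y_i=\sigma^ix$ for
$0\leq i<w_0$, and then
\begin{equation}\label{eq:prog}
  y_j=\sigma^{e_j}\Bigl(y_{j-1}+\sum_{i<r(j)}c_{ij}y_i\Bigr),
  \qquad w_0\leq j\leq m+1,
\end{equation}
where the first summand $y_{j-1}$ is omitted for $j=w_0$. Since
$e_{m+1}=0$, this takes $m$ rotations. Write $y_j=Y_jx$ with
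$Y_j\in\Mat_n(R)$. The output defines a polynomial map
\[
  \Phi\colon A^{E+\mu}\to\Mat_n(R),\qquad\Phi(c)=Y_{m+1}.
\]

\begin{lemma}\label{le:depth}
Let $R$ be an algebraically closed field. Suppose that in each block
$l$ with a marked box, the constant in that box is invertible and
$k_ls_l+1$ is prime to $n$. Then $\rho_\ell(\Phi(c))\leq m$.
\end{lemma}

\begin{proof}
If no box is marked, every product in~\eqref{eq:prog} involves a vector
from an earlier block. By induction, the vectors in block $l$ have
level at most $l$.

In general we rescale the vectors so that the marked constants become
scalars. Consider a block starting at $s$, with an invertible constant
$a$ in the marked box $(s,s+k+1)$. Let $g_s\in A$ be invertible, and put
$g_j=\sigma^{e_j}(g_{j-1})$ for the later $j$ in the block. Replace
each $y_j$ in the block by $y_j'=g_jy_j$. For $j>s$, this multiplies
the bracket in~\eqref{eq:prog} by $g_{j-1}$. So $y'_{j-1}$ still
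appears with coefficient $1$, while $a$ becomes
\[
  a\,g_{s+k}/g_s=a\,\sigma^\delta(g_s)/g_s,
  \qquad\delta=e_{s+1}+\cdots+e_{s+k}=ks+1 .
\]
All other coefficients that change join different blocks, where
arbitrary constants are allowed.

Choose a scalar $\kappa$ such that $\kappa^n$ is the product of the
entries of $a$. The entries of $\kappa/a$ have product $1$, and
$\sigma^\delta$ permutes the slots in a single cycle. Hence
$\sigma^\delta(g_s)/g_s=\kappa/a$ can be solved one slot at a time
around that cycle. The marked constant is now $\kappa$, and it no
longer raises the level. Rescaling one block does not affect
coefficients within another, so we may treat the blocks in turn.
\end{proof}

\section{Degenerating the program}\label{sec:degen}

\subsection{The monomial limit}

\begin{lemma}\label{le:limit}
Let $R$ be a field. Let $B_\nu(t)$ and $C_\nu(t)$ be finitely many
pairs of $n\times n$ matrices over $R[t]$, with
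$B_\nu(0)=\sigma^{\beta_\nu}$ and $C_\nu(0)=\sigma^{\gamma_\nu}$. If the
integers $\beta_\nu+\gamma_\nu$ cover all residues modulo $n$, then
\[
  \sum_\nu B_\nu(t)\,A\,C_\nu(t)=\Mat_n(R)
\]
for all but finitely many $t\in R$.
\end{lemma}

\begin{proof}
We have $\sigma^\beta A\sigma^\gamma=A\sigma^{\beta+\gamma}$. So
by~\eqref{eq:diag} the linear map
$(a_\nu)\mapsto\sum B_\nu(t)a_\nu C_\nu(t)$ is onto at $t=0$. One of
its $n^2\times n^2$ minors is therefore a nonzero polynomial in $t$.
\end{proof}

\begin{proposition}\label{pro:dominant}
Let $R$ be an algebraically closed field. If $n\leq E+\mu-\ell+1$,
then $\Phi$ is dominant.
\end{proposition}

\begin{proof}
For $t\neq0$, consider the point at which
\[
  c_{j-e_j,\,j}=t^{-j}\qquad(w_0\leq j\leq m)
\]
and all other constants vanish. By Lemma~\ref{le:labels}, the nonzero
constants multiply only vectors of block $0$, and these vectors do not
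depend on $c$. Differentiating~\eqref{eq:prog} at this point gives
$\dot Y_j=\sigma^{e_j}(\dot Y_{j-1}+\sum_i\dot c_{ij}Y_i)$, and so
\begin{equation}\label{eq:dphi}
  d\Phi(\dot c)=\sum_{(i,j)}\sigma^{b_j}\,\dot c_{ij}\,Y_i .
\end{equation}

Put $C_i=Y_i=\sigma^i$ for $i<w_0$, and $C_i=t^iY_i$ for
$w_0\leq i\leq m$. Equation~\eqref{eq:prog} becomes
\[
  C_{w_0}=\sigma^{w_0},\qquad
  C_i=\sigma^i+t\,\sigma^{e_i}C_{i-1}\quad(w_0<i\leq m).
\]
Thus each $C_i$ is a polynomial in $t$ with $C_i(0)=\sigma^i$.
By~\eqref{eq:dphi}, the image of $d\Phi$ is
$\sum_{(i,j)}\sigma^{b_j}AC_i(t)$. The labels $i+b_j$ cover all
residues modulo $n$ by Lemma~\ref{le:labels}. Hence $d\Phi$ is onto for
some $t\neq0$, by Lemma~\ref{le:limit}. In any characteristic, a
morphism of affine spaces whose differential is onto at one point is
dominant.
\end{proof}

\subsection{Counting parameters}

In this subsection we allow $L=\infty$, with $\rho_\infty=\rho$ and
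$T(v,\infty)=\binom v2$.

\begin{lemma}\label{le:normal}
Suppose $\rho_L(M)\leq m$. Then $Mx=y_{m+1}$, where $y_0=x$ and
\begin{equation}\label{eq:normal}
  y_j=\sigma^{e_j}\sum_{i<j}c_{ij}y_i\qquad(1\leq j\leq m+1)
\end{equation}
for some $c_{ij}\in A$ and $e_j\in\Z/n$ with $e_{m+1}=0$. Moreover,
$\{0,\ldots,m+1\}$ has a partition into at most $L+1$ classes such that
$c_{ij}$ is a scalar whenever $i$ and $j$ lie in the same class.
\end{lemma}

\begin{proof}
Discard the vectors on which the output does not depend, so that all
levels are at most $L$. Append rotations by $0$ until there are exactly
$m$ rotations, and call their results $y_1,\ldots,y_m$. By induction
along the program, a vector of level $\lambda$ is an $A$-linear
combination of those $y_i$ computed so far that have level at most
$\lambda$, and the $y_i$ of level exactly $\lambda$ have scalar
coefficients. Apply this to the argument of each rotation and to the
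output, and partition the indices by level.
\end{proof}

Put $v=m+2$ and $T=T(v,L+1)$. At most $T$ pairs of indices lie in
different classes, and $\binom v2\leq2\lfloor v^2/4\rfloor\leq2T$. So
once the $e_j$ and the partition are fixed, the number of elements of
$R$ needed to specify the $c_{ij}$ is at most
\begin{equation}\label{eq:count}
  (n-1)T+\binom v2\leq(n+1)T .
\end{equation}

\begin{proposition}\label{pro:lower}
Let $R$ be an algebraically closed field. Suppose that
$n>T(m+2,L+1)$ or that $n>\binom{m+1}2+1$. Then the matrices with
$\rho_L(M)\leq m$ lie in a proper closed subset of $\Mat_n(R)$.
\end{proposition}

\begin{proof}
There are finitely many choices for the $e_j$ and the partition in
Lemma~\ref{le:normal}, so we may fix them. If $T\leq n-1$,
then~\eqref{eq:count} is at most $n^2-1$. This settles the first case.

In the second case, let all the $c_{ij}$ in~\eqref{eq:normal} range
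over $A$. The closure of the set of outputs is unchanged if we restrict
to the dense open set where $c_{01},\ldots,c_{0m}$ are invertible.
There we may replace $y_j$ by $\sigma^{e_j}(c_{0j})^{-1}y_j$ for
$1\leq j\leq m$ and adjust the other constants to keep the same output.
This makes $c_{01}=\cdots=c_{0m}=1$. Hence the closure has dimension at
most
\[
  n\left(\binom{m+2}2-m\right)=n\left(\binom{m+1}2+1\right)<n^2 .
  \qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{th:main} and~\ref{th:depth}}\label{sec:general}

Table~\ref{ta:counts} lists the values given by the two theorems for
some common numbers of slots.

\begin{table}[ht]
\centering
\begin{tabular}{c||c|c|c||c}
$n$ & $\rho_1$ & $\rho_2$ & $\rho_3$ & $\rho$\\ \hline
$2^{10}$ & 62 & 54 & 51 & 45\\
$2^{12}$ & 126 & 109 & 103 & 90\\
$2^{14}$ & 254 & 220 & 208 & 181\\
$2^{16}$ & 510 & 442 & 417 & 362
\end{tabular}
\medskip
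\caption{Rotations needed for a general $n\times n$ matrix}\label{ta:counts}
\end{table}

In both theorems the lower bound is Proposition~\ref{pro:lower}. For
the upper bounds, recall that the image of a dense open set under a
dominant morphism contains a dense open set.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take all $m+2$ widths equal to $1$. Then $\ell=m+1$, $\mu=0$, and
$e_j=j$ for $1\leq j\leq m$. Since $E-\ell+1=\binom{m+1}2+1$,
Proposition~\ref{pro:dominant} shows that~\eqref{eq:prog} computes a
general matrix whenever $n\leq\binom{m+1}2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:depth}]
Let $v=\tau_L(n)+2$. The Tur\'an graph with $v$ vertices and $L+1$
parts, some possibly empty, has at least $n$ edges. Put
$\ell=\min\{L,v\}$ and add a vertex to a smallest part. This adds at
least $\ell$ edges and leaves $\ell+1$ nonempty parts. With their sizes
as widths we get an unmarked board with $m=\tau_L(n)+1$ and
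$E\geq n+\ell$. Proposition~\ref{pro:dominant} and Lemma~\ref{le:depth}
give $\rho_L(M)\leq\tau_L(n)+1$ for general $M$.

In the three cases where equality is claimed, $v\geq L+1$. We use the
parts of the original Tur\'an graph as widths, so that $\ell=L$,
$m=\tau_L(n)$ and $E\geq n$. It is enough to find, for each inner
block, an integer $k$ with
\begin{equation}\label{eq:coprime}
  1\leq k\leq w_l-2,\qquad\gcd(ks_l+1,n)=1 .
\end{equation}
For then we can mark $\mu=\ell-1$ boxes, and
Proposition~\ref{pro:dominant} and Lemma~\ref{le:depth} apply again.

If $L=1$, there are no inner blocks. If $n\geq8L(L+1)$, then
$v\geq4(L+1)$ by~\eqref{eq:tau}, so every width is at least $4$. The
numbers $s_l+1$ and $2s_l+1$ are coprime. So when $n$ is also a prime
power, $k=1$ or $k=2$ satisfies~\eqref{eq:coprime}.

Finally, let $n$ have $\omega$ distinct prime factors. Each of them
excludes at most one residue class of $k$. By inclusion and exclusion,
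\eqref{eq:coprime} has at least $2^{-\omega}(w_l-2)-2^\omega$ solutions.
For fixed $L$ this is positive once $n$ is large, because
$2^\omega=n^{o(1)}$ and the widths have order $\sqrt n$.
\end{proof}

\section{Proof of Theorem~\ref{th:all}}\label{sec:all}

In this section the boards are unmarked, and we lay the rows end to end
with no overlap. That is, we replace $b_j$ by
\[
  d_j=r(j+1)+r(j+2)+\cdots+r(m+1),\qquad d_{m+1}=0 .
\]
As $(i,j)$ runs over the boxes, $i+d_j$ takes each of the values
$0,\ldots,E-1$ once.

\subsection{Real and complex matrices}

We alter the program so that its output is zero at the point where the
differential is onto. Let $m=\tau_L(n)$. As widths take the sizes of
the nonempty parts of the Tur\'an graph with $m+2$ vertices and $L+1$
parts. Then $\ell\leq L$ and $E\geq n$.

Let $u$ be a positive integer. Put $y_i=\sigma^ix$ for $i<w_0$, and put
$h_1=0$. For $l=1,\ldots,\ell$ in turn, write $s=s_l$, $w=w_l$ and
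$q=\sigma^{s-1}$, and compute
\[
  y_j=\sigma^s\Bigl(y_j^-+\sum_{i<s}c_{ij}y_i\Bigr)\qquad(s\leq j<s+w).
\]
Here $y_s^-=h_l$ and $y_j^-=y_{j-1}$ for $j>s$, and the rotation is
omitted for the output $y_{m+1}$. At the end of each inner block,
compute
\begin{equation}\label{eq:carry}
  h_{l+1}=\sigma^w(u-q)\,y_{s+w-1}-\sigma^{s+2w-1}(u^w-q^w)\,x .
\end{equation}
This takes two rotations of $y_{s+w-1}$ and two of $x$, and it does not
raise the level. So the program has $m+4(\ell-1)$ rotations and depth
at most $\ell$. Let $\Psi(c)$ be the matrix it computes, and again
write $y_j=Y_jx$.

Let $c^0$ be the point with $c_{k,s+k}=u^k$ for $0\leq k<w$ in every
inner block, and with all other constants zero. Since $k<w_0$, the
nonzero constants multiply only vectors of block $0$. If $h_l=0$ at
$c^0$ and block $l$ is inner, induction on $k$ gives
\begin{equation}\label{eq:geom}
  Y_{s+k}=\sigma^{s+k}\,(u^k+u^{k-1}q+\cdots+q^k).
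\end{equation}
The first term of~\eqref{eq:carry} then telescopes, and $h_{l+1}=0$.
Hence~\eqref{eq:geom} holds in all inner blocks, and $\Psi(c^0)=0$.

As in the proof of Proposition~\ref{pro:dominant}, the differential at
$c^0$ is
\[
  d\Psi(\dot c)=\sum_{(i,j)}B_j\,\dot c_{ij}\,Y_i,
  \qquad
  B_j=\sigma^{d_j}\prod_{l'=l}^{\ell-1}\bigl(u-\sigma^{s_{l'}-1}\bigr),
\]
where $l$ is the block containing $j$. The exponent is $d_j$ because
the factor $\sigma^w$ in~\eqref{eq:carry} raises the last shift of an
inner block from $s_l$ to $s_{l+1}$.

Divide $B_j$ and $Y_i$ by their leading powers of $u$. They become
polynomials in $t=1/u$ with constant terms $\sigma^{d_j}$ and
$\sigma^i$. By Lemma~\ref{le:limit}, we can choose $u$ so that $d\Psi$
is onto at $c^0$. The implicit function theorem now shows that the
image of $\Psi$ contains a neighbourhood of $0$. So for any $M$ there
are a positive integer $N$ and constants $c$ with $\Psi(c)=M/N$.
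Multiplying the output by $N$ proves part~(1).

\subsection{Arbitrary rings}

Here we arrange that the constants can be found by long division. If
$L>\sqrt n$, part~(2) follows from~\eqref{eq:bsgs}, so assume
$L\leq\sqrt n$. Take $L+1$ blocks of the same width
\[
  w=\left\lceil\sqrt{\frac{2n}{L(L+1)}}\,\right\rceil,
\]
so that $s_l=lw$ and $E=w^2\binom{L+1}2\geq n$. Fix an integer
$P\geq1$. Write each index in an inner block $l$ as
\[
  j=s+gP+p,\qquad s=lw,\quad g\geq0,\quad0\leq p<P .
\]
The indices with the same $l$ and $g$ form a {\em group}.

We work in the ring of Laurent polynomials over $A$ in a variable $Z$
with $Za=\sigma(a)Z$. It maps onto $\Mat_n(R)$ by $Z\mapsto\sigma$, and
acts on $x$ through this map. Given constants $c_{ij}$, define
$Y_i=Z^i$ for $i<w$, and
\begin{align*}
  W_j&=\sum_{i<r(j)}c_{ij}Y_i&&\text{for every row $j$,}\\
  Y_j&=Z^j+Z^{gP-ps}\,W_j&&\text{for $j$ in an inner block.}
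\end{align*}
By induction, $Y_j$ has highest term $Z^j$, because the second summand
has degree at most $gP-ps+s-1<j$. Likewise, all exponents of $Y_j$ in
block $l$ are at least $-(P-1)w\binom{l+1}2$. So all exponents of every
$W_j$ are at least $-Hw$, where $H=(P-1)\binom L2$.

\begin{lemma}\label{le:division}
Let $F=\sum_{k=0}^{n-1}a_kZ^k$. There are constants
$c_{ij},c'_{ih}\in A$ such that
\begin{equation}\label{eq:division}
  F=\sum_jZ^{d_j}W_j+\sum_{h=1}^HZ^{-hw}\sum_{i<w}c'_{ih}Z^i .
\end{equation}
They can be computed by $n^{O(1)}$ ring operations, without division.
\end{lemma}

\begin{proof}
Visit the boxes with $j$ increasing and, within a row, with $i$
decreasing. Then $i+d_j$ runs through $E-1,E-2,\ldots,0$. When we reach
$(i,j)$, the earlier rows have already determined $Y_i$, and
\[
  Z^{d_j}c_{ij}Y_i=\sigma^{d_j}(c_{ij})\,Z^{i+d_j}+\text{lower terms}.
\]
Choose $c_{ij}$ so that subtracting this from the current remainder,
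which starts as $F$, removes the coefficient of $Z^{i+d_j}$. After the
last box, all exponents of the remainder lie between $-Hw$ and $-1$. So
the remainder has the form of the second sum. There are $E=O(n)$ steps,
and each involves polynomially many terms.
\end{proof}

We now evaluate~\eqref{eq:division} at $x$. First compute $\sigma^ix$
for $i<w$. In each inner block, compute the $P$ auxiliary vectors
$\sigma^{s+p(s+1)}x$, and then
\[
  Y_jx=\sigma^{gP-ps}\bigl(\sigma^{s+p(s+1)}x+W_jx\bigr),
\]
at the price of one rotation for each $j$. Since
$d_j=d_{s+gP}-ps$, the number
\[
  \beta_j=d_j-(gP-ps)=d_{s+gP}-gP
\]
depends only on the group of $j$. So one further rotation for each
group yields
\[
  \sum_{j\text{ inner}}\sigma^{\beta_j}Y_jx
  =Gx+\sum_{j\text{ inner}}\sigma^{d_j}W_jx,
  \qquad G=\sum_{j\text{ inner}}\sigma^{\beta_j+j}.
\]
Add the terms $\sigma^{d_j}W_jx$ of the last block, using $w-1$
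rotations. Add the second sum in~\eqref{eq:division}, using $H$
rotations. The result is $Gx+Fx$. The matrix $G$ does not depend on the
constants, so we may take for $F$ the lift of $M-G$ given
by~\eqref{eq:diag}.

For $j$ in block $l$, the vector $W_jx$ has level at most $l$. Hence
\begin{equation}\label{eq:total}
  \rho_L(M)\leq(L+1)w-2+(L-1)\bigl(P+\lceil w/P\rceil\bigr)
               +(P-1)\binom L2 .
\end{equation}
For example, $n=2^{16}$, $L=2$ and $P=9$ give $476$ rotations, against
$510$ in~\eqref{eq:bsgs}.

In general, $(L+1)w-2\leq\tau_L(n)+L+1$ by~\eqref{eq:tau}. Take
$P=\lceil\sqrt{w/L}\,\rceil$. The remaining terms of~\eqref{eq:total}
are then $O(L\sqrt{wL})$, and $wL\leq\sqrt{2n}+L=O(\sqrt n)$. This
proves part~(2).

\subsection{The lower bound}

We prove part~(3), again allowing $L=\infty$. Programs can be reduced
modulo a maximal ideal of $R$, and matrices can be lifted from the
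residue field. So we may assume that $R$ is a field. If $R$ is
infinite, then $\Mat_n(R)$ is Zariski dense in the matrices over the
algebraic closure, and Proposition~\ref{pro:lower} applies.

Let $R=\F_q$ and $m=\tau_L(n)-2$. Since $T(v,L+1)$ increases strictly
with $v$, we have $T=T(m+2,L+1)\leq n-2$. Also $m=O(\sqrt n)$. In
Lemma~\ref{le:normal} there are therefore $2^{O(\sqrt n\log n)}$ choices
for the $e_j$ and the partition. By~\eqref{eq:count}, each choice
accounts for at most $q^{(n+1)(n-2)}=q^{n^2-n-2}$ matrices. For large
$n$ the total is less than $q^{n^2}$, which proves part~(3).

The case $L=\infty$ gives $\max_M\rho(M)\geq\sqrt{2n}-3$ for large $n$.
Part~(2) with $L=\lceil n^{1/8}\rceil$, together with~\eqref{eq:tau},
gives $\rho(M)\leq\sqrt{2n}+O(n^{3/8})$ for every $M$. This completes
the proof of Theorem~\ref{th:all}. \qed

\end{document}
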